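\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\title[On pretty good state transfer]{On pretty good state transfer in Cayley graphs for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize pretty good state transfer in Cayley graphs for abelian groups with a cyclic Sylow-2-subgroup, and hence in all circulants. This extends theorems of Ba\v si\'c and of \'Arnad\'ottir and Godsil to graphs that need not be integral. The answer is a condition on signed tilings of a group of units. It implies that every circulant on $2^d$ vertices without twins has pretty good state transfer.
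\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The use of spin networks to move quantum states goes back to Bose \cite{bose} and Christandl et al \cite{christandl}. A graph $X$ with adjacency matrix $A$ defines a quantum walk with transition matrices $U(t)=e^{itA}$. There is \textit{perfect state transfer} between distinct vertices $u$ and $v$ if $|U(t)_{u,v}|=1$ for some $t$, and \textit{pretty good state transfer} if $\sup_t|U(t)_{u,v}|=1$.

The first property is very restrictive. Only finitely many connected graphs of a given maximum degree have it \cite{godsil-when}, and a vertex-transitive graph that has it must have integer eigenvalues. The second was introduced by Godsil \cite{godsil-state} and by Vinet and Zhedanov \cite{vinet}, and it permits transfer over long distances in sparse graphs. It has been completely determined for paths \cite{gkss,vanbommel}.

For circulants, perfect state transfer was characterized by Ba\v si\'c \cite{basic}. \'Arnad\'ottir and Godsil \cite{AG} extended his theorem to \textit{$2$-circulants}, the Cayley graphs for abelian groups with a cyclic Sylow-2-subgroup, and asked more generally which Cayley graphs have perfect state transfer. Both theorems concern integral graphs, which are a small minority of circulants. For the others, pretty good state transfer is the most that one can hope for.

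Here only partial results have been available. Pal and Bhattacharjya \cite{PB} proved that the cycle $C_n$ has pretty good state transfer if and only if $n$ is a power of two. Pal \cite{pal1,pal2} gave further families with and without the property, including sufficient conditions on $2^d$ vertices in terms of the number of elements of each order in the connection set. For an individual graph the property is decidable \cite{irrational}, by a criterion that asks for all integer relations between its eigenvalues \cite{banchi}.

We give a characterization for all $2$-circulants in terms of the connection set. Write the group as $G=\Z_{2^d}\times H$, where $H$ has odd exponent $m$, and let $\zeta=e^{2\pi i/2^d}$. For a connection set $\C$, let $\C_h=\{x:(x,h)\in\C\}$. For $j\in\Z_{2^d}$ and $h\ne0$ define a \textit{tile}
\[T_{j,h}:\Z_m^*\to\Z[\zeta],\qquad T_{j,h}(u)=\sum_{x\in\C_{uh}}\zeta^{jx}.\]
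Let $\Lambda$ be the set of values of the constant functions that are integer combinations of tiles, and put $\beta_j=\sum_{x\in\C_0}(\zeta^{jx}-1)$.

\begin{thm*}[Theorems \ref{thm:main} and \ref{thm:small}]
The $2$-circulant $X(G,\C)$ has pretty good state transfer if and only if $d\ge1$ and no odd multiple of $\beta_1$ lies in
\[\Lambda+\sum_{j\text{ even}}\Z\beta_j.\]
If $d$ is $1$ or $2$, this holds if and only if
\begin{enumerate}[label=(\alph*)]
\item $\C$ contains the element of order two or the elements of order four, but not both, and
\item $\Lambda\subseteq4\Z$.
\end{enumerate}
\end{thm*}

This has the following consequences.
\begin{itemize}
\item Every circulant on $2^d$ vertices without twins has pretty good state transfer (Corollary \ref{cor:twins}).
\item The proportion of circulants on $n$ vertices with pretty good state transfer tends to one exponentially fast along the powers of two. It is at most $1/2$ for every other $n$ (Corollary \ref{cor:proportion}).
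\item There is a connected circulant on $n$ vertices with pretty good state transfer if and only if $n$ is even and $n\notin\{6,10,30\}$. We settle the same question for every abelian group (Theorem \ref{thm:exist}).
\end{itemize}

Our condition is less explicit than Ba\v si\'c's, and there is a reason for this. Whether a subset of a finite abelian group has a signed tiling of odd level can always be restated as a question about state transfer in a circulant (Theorem \ref{thm:universal}). So every characterization must decide these tiling problems.

The idea of studying the connection set through its fibres over $H$ comes from \cite{AG}. We combine it with a descent argument that removes the roots of unity of odd order from the eigenvalue relations. This step works for all abelian groups (Theorem \ref{thm:descent}).

\section{Preliminaries}

All groups are finite, abelian and written additively. A \textit{connection set} in $G$ is a subset $\C$ with $\C=-\C$ and $0\notin\C$. In the Cayley graph $X(G,\C)$, two elements are adjacent when their difference lies in $\C$. We call these graphs \textit{translation graphs}, and \textit{circulants} if $G$ is cyclic. Since translations are automorphisms, it is enough to consider transfer from $0$.

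For a character $\chi$ of $G$ and a subset $S$, write $\chi(S)=\sum_{g\in S}\chi(g)$. The eigenvalues of $X(G,\C)$ are the real numbers $\chi(\C)$, and
\begin{equation}\label{eq:U}
U(t)_{0,c}=\frac1{|G|}\sum_\chi e^{it\chi(\C)}\chi(c).
\end{equation}
They are all integers if and only if $\C$ is \textit{power-closed}, meaning that it contains all generators of $\langle g\rangle$ whenever it contains $g$ \cite{bridges}. In that case $U(t)$ is periodic, so pretty good and perfect state transfer coincide.

Let $a$ have order two. A set $S$ is \textit{$a$-invariant} if $S+a=S$. Two vertices are \textit{twins} if they have the same neighbours apart from each other. Thus $0$ and $a$ are twins if and only if $\C\setminus\{a\}$ is $a$-invariant.

Let $\zeta$ be a primitive $2^d$-th root of unity, $d\ge1$, and let $a=2^{d-1}$. Then $\zeta^{x+a}=-\zeta^x$. Choosing one $x$ from each coset of $\{0,a\}$ in $\Z_{2^d}$ gives a $\Z$-basis of $\Z[\zeta]$ consisting of powers $\zeta^x$. The Galois group $\Gamma$ of $\Q(\zeta)$ consists of the maps $\tau_j:\zeta\mapsto\zeta^j$ with $j$ odd. We need the following form of Nakayama's lemma.

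\begin{lem}\label{lem:nakayama}
Let $M$ be a $\Gamma$-invariant subgroup of $\Z[\zeta]$ and let $\alpha\in\Z[\zeta]$. If $\sum_jc_j\tau_j(\alpha)\in M$ for integers $c_j$ with odd sum, then an odd multiple of $\alpha$ lies in $M$.
\end{lem}
\begin{proof}
Let $\gamma=\sum_jc_j\tau_j\in\Z[\Gamma]$. Since $\Gamma$ is an abelian $2$-group, $\gamma^{|\Gamma|}\equiv\sum_jc_j\equiv1\pmod2$. Hence multiplication by $\gamma$ on $\Z[\Gamma]$ has odd determinant $\Delta$. By the Cayley--Hamilton theorem, $\Delta=\gamma'\gamma$ for some $\gamma'\in\Z[\Gamma]$. So $\Delta\alpha=\gamma'(\gamma\alpha)\in M$.
\end{proof}

\section{Pretty good state transfer}

Kronecker's theorem says that, for real numbers $x_1,\dots,x_r$, a point $(z_1,\dots,z_r)$ of the unit torus lies in the closure of $\{(e^{itx_1},\dots,e^{itx_r}):t\in\R\}$ if and only if $\prod z_s^{\ell_s}=1$ for all integers $\ell_s$ with $\sum\ell_sx_s=0$. It gives the standard criterion of \cite{banchi}, which we state for translation graphs.

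\begin{lem}\label{lem:kronecker}
The graph $X(G,\C)$ has pretty good state transfer from $0$ to $a\ne0$ if and only if $a$ has order two and $\sum_{\chi(a)=-1}\ell_\chi$ is even for all integers $\ell_\chi$ satisfying
\begin{equation}\label{eq:relation}
\sum_\chi\ell_\chi\big(\chi(\C)-|\C|\big)=0.
\end{equation}
\end{lem}
\begin{proof}
The terms of the sum in \eqref{eq:U} have absolute value one. So $|U(t)_{0,a}|\to1$ along a sequence of times if and only if their ratios to the term of the trivial character tend to one, that is,
\[e^{it(\chi(\C)-|\C|)}\to\overline{\chi(a)}\quad\text{for all }\chi.\]
The left side is the same for $\chi$ and $\overline\chi$. This forces every $\chi(a)$ to be real, so $2a=0$. Now apply Kronecker's theorem.
\end{proof}

In particular, groups of odd order give no pretty good state transfer. The lemma also yields a non-integral companion to the theorem of Bernasconi, Godsil and Severini \cite{bgs} on cubelike graphs.

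\begin{cor}
Let $G$ be a $2$-group and suppose that the largest order of an element of $\C$ is $2^e\ge8$. Let $a=\sum2^{e-1}x$, where the sum has one term for each pair $\pm x$ of elements of order $2^e$ in $\C$. If $a\ne0$, then $X(G,\C)$ has pretty good state transfer from $0$ to $a$.
\end{cor}
\begin{proof}
Let $\zeta$ be a primitive $2^e$-th root of unity. Expand $\alpha\in\Z[\zeta]$ in the basis $\zeta^y$ with $0\le y<2^{e-1}$. Let $\rho(\alpha)$ be the sum, modulo two, of the coefficients with $y$ odd and $y<2^{e-2}$. Then $\rho(\eta+\eta^{-1})=1$ for each primitive $2^e$-th root of unity $\eta$, and $\rho$ vanishes on the other powers of $\zeta$.

For $x\in\C$, the value $\chi(x)$ is primitive exactly when $\chi(2^{e-1}x)=-1$. Hence $\rho(\chi(\C)-|\C|)=1$ if and only if $\chi(a)=-1$. Apply $\rho$ to \eqref{eq:relation}.
\end{proof}

\section{Signed tilings}

Let $T$ be a non-empty subset of a group $V$. A \textit{signed tiling} of $V$ by $T$, of \textit{level} $\ell$, is an integer combination of translates of the characteristic function of $T$ that has the constant value $\ell$. See \cite{barnes} for the algebraic theory of such tilings. The possible levels form a subgroup of $\Z$, and we write $\ell(T)$ for its non-negative generator.

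\begin{lem}\label{lem:level}
Let $T$ be a non-empty subset of $V$.
\begin{enumerate}[label=(\alph*)]
\item $\ell(T)$ divides $|T|$, and $|T|$ divides $\ell(T)|V|$.
\item If $T'$ is the preimage of $T$ under a surjective homomorphism onto $V$, then $\ell(T')=\ell(T)$.
\item Let $V=\Z_N$ and $T(x)=\sum_{t\in T}x^t$. Then $\ell(T)=|T|/\prod\Phi_e(1)$, where the product is over the divisors $e>1$ of $N$ for which the cyclotomic polynomial $\Phi_e$ divides $T(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum of all translates is a tiling of level $|T|$. Summing the values of a tiling over $V$ gives the second claim in (a). For (b), the translates of $T'$ are the preimages of the translates of $T$.

Part (c) is the argument behind condition (T1) of Coven and Meyerowitz \cite{coven}. A polynomial $f\in\Z[x]$ gives the coefficients of a tiling if and only if $\Phi_e$ divides $f(x)T(x)$ for all divisors $e>1$ of $N$. Equivalently, $f$ is a multiple of the product of those $\Phi_e$ that do not divide $T(x)$. The level is $f(1)|T|/N$, and $N$ is the product of all the $\Phi_e(1)$.
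\end{proof}

We now attach tiles to a connection set $\C$ in an arbitrary abelian group $G$. Write $G=P\times H$, where $P$ is a $2$-group and $H$ has odd exponent $m$. The group of units $\Z_m^*$, which is trivial if $m=1$, acts on $H$ by multiplication. Let
\[\C_h=\{x\in P:(x,h)\in\C\}.\]
Note that $\C_{-h}=-\C_h$. For each character $\psi$ of $P$, define functions on $\Z_m^*$ by
\[T_{\psi,h}(u)=\psi(\C_{uh})\quad(h\ne0),\qquad T_{\psi,0}(u)=\psi(\C_0)-|\C_0|.\]
The functions with $h\ne0$ are the \textit{tiles} of $\C$. Replacing $h$ by $vh$, with $v\in\Z_m^*$, translates a tile. Expanding its values in a basis of roots of unity displays a tile as a signed multiset of cells, on a board with one column for each unit.

\section{Translation graphs}

In this section we replace relations between eigenvalues by relations between tiles.

\begin{thm}\label{thm:descent}
Let $a\in G$ have order two. Then $X(G,\C)$ has pretty good state transfer from $0$ to $a$ if and only if $\sum_{\psi(a)=-1}c_{\psi,0}$ is even for all integers $c_{\psi,h}$ satisfying
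\[\sum_\psi\sum_{h\in H}c_{\psi,h}T_{\psi,h}=0.\]
\end{thm}
\begin{proof}
Put $f_\psi(h)=\psi(\C_h)$ for $h\ne0$, and $f_\psi(0)=\psi(\C_0)-|\C|$. The characters of $G$ are the products $\psi\varphi$, where $\varphi$ is a character of $H$, and
\[\theta_{\psi,\varphi}:=\psi\varphi(\C)-|\C|=\sum_{h\in H}f_\psi(h)\varphi(h).\]
We have $T_{\psi,h}(u)=f_\psi(uh)$ for $h\neq0$. With $1$ denoting the trivial character, we also have
\[T_{\psi,0}=f_\psi(0)+\sum_{h\ne0}T_{1,h}.\]
So the relations in the statement correspond, with the same coefficients $c_{\psi,0}$, to the integer solutions of
\begin{equation}\label{eq:tiles}
\sum_{\psi,h}c_{\psi,h}f_\psi(uh)=0\quad\text{for all }u\in\Z_m^*.
\end{equation}

Let $\zeta$ and $\xi$ be primitive roots of unity of orders $|P|$ and $m$. These orders are coprime. So for each $u\in\Z_m^*$ there is an automorphism $\sigma_u$ of $\Q(\zeta,\xi)$ that fixes $\zeta$ and sends $\xi$ to $\xi^u$. Moreover, the power basis $1,\xi,\xi^2,\dots$ of $\Z[\xi]$ is a basis of $\Q(\zeta,\xi)$ over $\Q(\zeta)$. Let $\rho$ be the map that takes the coefficient of $1$ in this basis. It is $\Q(\zeta)$-linear, fixes the integers, and sends $\Z[\xi]$ into $\Z$.

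Suppose first that $\sum\ell_{\psi,\varphi}\theta_{\psi,\varphi}=0$ with integer coefficients. Applying $\sigma_u^{-1}$ and replacing $h$ by $uh$ gives
\[\sum_{\psi,h}f_\psi(uh)\sum_\varphi\ell_{\psi,\varphi}\varphi(h)=0.\]
Now apply $\rho$. We find that the integers $c_{\psi,h}=\rho\big(\sum_\varphi\ell_{\psi,\varphi}\varphi(h)\big)$ satisfy \eqref{eq:tiles}, and $c_{\psi,0}=\sum_\varphi\ell_{\psi,\varphi}$.

Conversely, suppose that integers $c_{\psi,h}$ satisfy \eqref{eq:tiles}. Define
\[\mu_{\psi,\varphi}=\sum_hc_{\psi,h}\varphi(-h)\in\Z[\xi].\]
By orthogonality of characters, for every $u$,
\[\sum_{\psi,\varphi}\sigma_u(\mu_{\psi,\varphi})\theta_{\psi,\varphi}
=\sum_{\psi,h,g}c_{\psi,h}f_\psi(g)\sum_\varphi\varphi(g-uh)
=|H|\sum_{\psi,h}c_{\psi,h}f_\psi(uh)=0.\]
The automorphisms $\sigma_u$ of $\Q(\xi)$ are linearly independent, so they span the $\Q$-linear maps $\Q(\xi)\to\Q(\xi)$ over $\Q(\xi)$. In particular the restriction of $\rho$ to $\Q(\xi)$ is a linear combination of them. Therefore the integers $\ell_{\psi,\varphi}=\rho(\mu_{\psi,\varphi})$ satisfy $\sum\ell_{\psi,\varphi}\theta_{\psi,\varphi}=0$. Also
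\[\sum_\varphi\ell_{\psi,\varphi}=\rho\big(|H|c_{\psi,0}\big)=|H|c_{\psi,0}\equiv c_{\psi,0}\pmod 2.\]

Since $a\in P$, we have $\psi\varphi(a)=\psi(a)$. Both constructions therefore preserve the parity that appears in Lemma \ref{lem:kronecker}, and the theorem follows.
\end{proof}

Taking $c_{\psi,h}=0$ for $h\ne0$ gives a necessary condition.

\begin{cor}
If $X(G,\C)$ has pretty good state transfer from $0$ to $a$, then so does the subgraph $X(P,\C_0)$ induced by the Sylow-2-subgroup.\qed
\end{cor}

In particular, $\C_0$ is not empty. So a circulant on $\Z_n$ with $\C\subseteq\{\pm1,\dots,\pm r\}$ can have pretty good state transfer only if the odd part of $n$ is at most $r$.

\section{The characterization for 2-circulants}

From now on $P=\Z_{2^d}$ with $d\ge1$, unless we say otherwise. We let $a$ be the element of order two and, if $d\geq2$, we let $\pm b$ be the elements of order four. Put $\zeta=e^{2\pi i/2^d}$. The characters of $P$ are the maps $x\mapsto\zeta^{jx}$, and we write $T_{j,h}$ for the corresponding functions. The function $T_{j,0}$ is constant, with value
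\[\beta_j=\sum_{x\in\C_0}(\zeta^{jx}-1).\]
Let $\Lambda$ be the group of all $\alpha\in\Z[\zeta]$ such that the constant function $\alpha$ is an integer combination of tiles.

\begin{thm}\label{thm:main}
The $2$-circulant $X(G,\C)$ has pretty good state transfer if and only if no odd multiple of $\beta_1$ lies in
\[M=\Lambda+\sum_{j\text{ even}}\Z\beta_j.\]
\end{thm}
\begin{proof}
The only possible target is $a$, and $\zeta^{ja}=-1$ exactly when $j$ is odd. By Theorem \ref{thm:descent}, transfer fails if and only if there are integers $c_j$ with odd sum such that
\[\sum_{j\text{ odd}}c_j\beta_j\in M.\]
This certainly happens if an odd multiple of $\beta_1$ lies in $M$.

For the converse, note that $\tau_k\circ T_{j,h}=T_{jk,h}$ for odd $k$. So $M$ is $\Gamma$-invariant, and $\beta_j=\tau_j(\beta_1)$ for odd $j$. Lemma \ref{lem:nakayama} now gives an odd multiple of $\beta_1$ in $M$.
\end{proof}

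Testing this condition amounts to computing the Hermite normal form of an integer matrix that is read off from $\C$. In the next two sections we work it out by hand in several situations.

\section{Groups with a Sylow-2-subgroup of order two or four}

Since $\C_{-h}=-\C_h$, every tile satisfies $T_{j,h}(-u)=\overline{T_{j,h}(u)}$. So the elements of $\Lambda$ are real. If $d\le2$ they are integers, and $\Lambda=\lambda\Z$ for some $\lambda\ge0$. When $d=1$ we regard the statement $b\in\C$ as false.

\begin{thm}\label{thm:small}
Suppose that $d$ is $1$ or $2$. Then $X(G,\C)$ has pretty good state transfer if and only if
\begin{enumerate}[label=(\alph*)]
\item exactly one of $a$ and $b$ lies in $\C$, and
\item $\lambda$ is divisible by four.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\varepsilon_a,\varepsilon_b\in\{0,1\}$ record whether $a$ and $b$ lie in $\C$. Then $\beta_1=-2\varepsilon_a-2\varepsilon_b$ and $M=\lambda\Z+4\varepsilon_b\Z$. If $\varepsilon_a=\varepsilon_b$, then $\beta_1\in M$. Otherwise $\beta_1=-2$, and $M$ contains an odd multiple of $2$ exactly when $4$ does not divide $\lambda$.
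\end{proof}

If $\C$ is power-closed, then $\C_{uh}=\C_h$ and the tiles are constant. Condition (b) then says that each fibre $\C_h$ with $h\ne0$ is empty or, when $d=2$, all of $P$. This recovers the characterization in \cite{AG} for these groups. In particular, for $d=1$ the only integral examples are matchings. Without integrality there are many more.

\begin{lem}\label{lem:construct}
Let $H\neq0$ have odd exponent $m$, and let $T$ be a non-empty subset of $V=\Z_m^*/\{\pm1\}$. There is a connected Cayley graph for $\Z_2\times H$ that has pretty good state transfer if and only if $\ell(T)$ is even.
\end{lem}
\begin{proof}
Let $T'$ be the preimage of $T$ in $\Z_m^*$. The units act freely on the elements of order $m$ in $H$. Choose orbit representatives $h_1,\dots,h_s$ and put
\[\C=\{a\}\cup\{(x,uh_i):x\in\Z_2,\ u\in T',\ 1\le i\le s\}.\]
This is a connection set. It generates the group, because the elements of order $m$ generate $H$.

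Every fibre $\C_h$ with $h\neq 0$ is empty or full, so $T_{1,h}=0$. The non-zero tiles $T_{0,h}$ are twice the characteristic functions of the translates of $T'$. Hence $\lambda=2\ell(T')=2\ell(T)$, and Theorem \ref{thm:small} applies.
\end{proof}

\begin{thm}\label{thm:universal}
Given a non-empty subset $T$ of any finite abelian group, one can construct a connected circulant that has pretty good state transfer if and only if $T$ has no signed tiling of odd level.
\end{thm}
\begin{proof}
Write the group as $\Z_{n_1}\times\dots\times\Z_{n_s}$ with $s\geq1$. By Dirichlet's theorem there are distinct primes $p_i\equiv1\pmod{2n_i}$. Let $m$ be their product. Then $\Z_m^*/\{\pm1\}$ maps onto the given group. Apply Lemma \ref{lem:construct} to $H=\Z_m$ and the preimage of $T$, and use Lemma \ref{lem:level}(b).
\end{proof}

We can now determine which abelian groups give connected examples.

\begin{thm}\label{thm:exist}
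An abelian group $G$ has a connected Cayley graph with pretty good state transfer if and only if $|G|$ is even and $G$ is not of the form $\Z_2\times H$ with $H$ of exponent $3$, $5$ or $15$.
\end{thm}
\begin{proof}
Odd order is excluded by Lemma \ref{lem:kronecker}, and $\Z_2$ gives $K_2$. Suppose that $4$ divides $|G|$, and let $a$ be any element of order two. Take $\C=G\setminus\{0,a\}$. Then $\chi(\C)-|\C|$ is $2$ modulo $4$ when $\chi(a)=-1$, and is divisible by $4$ otherwise. So this connected graph has perfect state transfer at time $\pi/2$.

It remains to consider $G=\Z_2\times H$, where $H$ has odd exponent $m>1$. Let $V=\Z_m^*/\{\pm1\}$.

Suppose that $m$ does not divide $15$. By Lemma \ref{lem:construct} we need a subset $T$ of $V$ with $\ell(T)$ even. If $|V|=2^ek$ with $k\ge3$ odd, then any subset of size $2^{e+1}$ will do, by Lemma \ref{lem:level}(a). Otherwise $|\Z_m^*|$ is a power of two, so $m$ is a product of distinct Fermat primes. One of them is at least $17$, and so $V$ maps onto $\Z_8$. The polynomial $1+x+x^2+x^4$ vanishes at no eighth root of unity. By Lemma \ref{lem:level}, the preimage $T$ of $\{0,1,2,4\}$ has $\ell(T)=4$.

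Suppose now that $m$ divides $15$, so that $V$ is cyclic of order $1$, $2$ or $4$. Every non-empty subset of $V$ has odd size or tiles $V$ in the ordinary sense. In either case it has a signed tiling of odd level. If $X(G,\C)$ is connected, then $\C$ contains some $(x,h)$ with $h\ne0$. The set
\[S=\{u\in\Z_m^*:(x,uh)\in\C\}\]
is the preimage of a non-empty subset of $V$, so $\ell(S)$ is odd. For each unit $v$, the function $T_{0,vh}+(-1)^xT_{1,vh}$ is twice the characteristic function of $v^{-1}S$. Hence $\lambda$ divides $2\ell(S)$, and condition (b) of Theorem \ref{thm:small} fails.
\end{proof}

\begin{xmpl}
Take $H=\Z_7$, so that $V$ has order three, and let $T$ have two elements. Then $\ell(T)=2$. The resulting graph $X(\Z_{14},\{\pm1,\pm2,\pm5,\pm6,7\})$ has pretty good state transfer from $0$ to $7$. By Theorem \ref{thm:exist}, it has the least order of any connected circulant, other than $K_2$, that has the property and whose order is not divisible by four.
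\end{xmpl}

\section{Larger Sylow-2-subgroups}

We begin with a sufficient condition.

\begin{thm}\label{thm:sufficient}
Let $r\ge3$. Suppose that the elements of order $2^r$ in $\C$ do not form an $a$-invariant set, but that the other elements of $\C$ of order divisible by $2^r$ do. Then the $2$-circulant $X(G,\C)$ has pretty good state transfer.
\end{thm}
\begin{proof}
Choose $x\in\C_0$ of order $2^r$ with $x+a\notin\C_0$. Let $\rho:\Z[\zeta]\to\Z$ be the additive map with $\rho(\zeta^x)=1$, $\rho(\zeta^{x+a})=-1$, and $\rho(\zeta^y)=0$ for all other $y$. Then $\rho(\beta_1)=1$. By Theorem \ref{thm:main}, it suffices to show that $\rho(M)\subseteq2\Z$.

Consider $\rho\big(\sum_{y\in\C_h}\zeta^{jy}\big)$, where $h\ne0$ or $j$ is even. Only those $y$ with $jy\in\{x,x+a\}$ contribute. Such a $y$ has order at least $2^r$, and its order is greater than $2^r$ if $j$ is even. So the order of $(y,h)$ is divisible by $2^r$ and different from $2^r$. By hypothesis the contributing elements come in pairs $y$, $y+a$, and each contributes $\pm1$. The total is even.

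Thus $\rho$ is even on all values of tiles, and on $\beta_j$ for even $j$.
\end{proof}

\begin{cor}\label{cor:twins}
Let $X=X(\Z_{2^d},\C)$ with $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $0$ and $a$ are not twins, then $X$ has pretty good state transfer.
\item If they are twins and exactly one of $a$ and $b$ lies in $\C$, then $X$ has pretty good state transfer.
\end{enumerate}
\end{cor}
\begin{proof}
The set $\{b,-b\}$ is $a$-invariant. So in (a) there is a largest $r\ge3$ such that the elements of order $2^r$ in $\C$ do not form an $a$-invariant set. Apply Theorem \ref{thm:sufficient}.

For (b), note that $\Lambda=0$. Let $\rho$ take the coefficient of $1$ in the power basis of $\Z[\zeta]$. The elements of order at least eight in $\C$ fall into sets $\{\pm x,\pm x+a\}$ of size four. Such a set contributes $-4$ to $\beta_1$, and contributes $2(\zeta^{jx}+\zeta^{-jx})-4$ to $\beta_j$ for even $j$. In both cases $\rho$ of the contribution is divisible by four.

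Each of $\{a\}$ and $\{b,-b\}$, if present, contributes $-2$ to $\beta_1$, and $0$ or $-4$ to $\beta_j$ for even $j$. Hence $\rho(M)\subseteq4\Z$, while $\rho(\beta_1)\equiv2\pmod4$.
\end{proof}

Next we show that each cyclic subgroup of $H$ imposes a parity condition.

\begin{thm}\label{thm:necessary}
Suppose that the $2$-circulant $X(G,\C)$ has pretty good state transfer, and let $K\ne0$ be a cyclic subgroup of $H$.
\begin{enumerate}[label=(\alph*)]
\item If $d=1$, the number of $(x,h)\in\C$ with $\langle h\rangle=K$ is divisible by four.
\item If $d\ge2$, the number of elements of $\C$ that generate $P\times K$ is divisible by four.
\end{enumerate}
\end{thm}
\begin{proof}
For $x\in P$, let $g(x)$ be the number of generators $h$ of $K$ with $(x,h)\in\C$. Then $g(-x)=g(x)$, and $g(0)$ and $g(a)$ are even. The sum of the tiles $T_{j,h}$ over the generators $h$ of $K$ is constant, so
\[\gamma_j:=\sum_{x\in P}g(x)\zeta^{jx}\in\Lambda.\]
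The number in (a) is $\gamma_0$, so (a) follows from Theorem \ref{thm:small}.

The number in (b) is $\sum_{x\text{ odd}}g(x)$, which is even. Suppose that it is $2$ modulo $4$. Let $\Lambda'$ consist of the elements of $\Z[\zeta]$ that have an odd multiple in $\Lambda$. This is a $\Gamma$-invariant subgroup. Write $c(y)=\zeta^y+\zeta^{-y}$. We show by induction on the order of $y$ that $c(y)\in\Lambda'$ for all $y\in P$.

If $y$ has order at most four, then $c(y)\in\{0,\pm2\}$. With $j=2^{d-2}$ we have $\zeta^j=i$, and so
\[\gamma_0-\gamma_j=\sum_{x\text{ odd}}g(x)+2\sum_{x\equiv2\ (\mathrm{mod}\ 4)}g(x).\]
The last sum is even, since $g(-x)=g(x)$ and $g(a)$ is even. Hence $\gamma_0-\gamma_j\equiv2\pmod4$, and $2\in\Lambda'$.

Now let $y$ have order $2^l\ge8$, and put $j=2^{d-l}$. The even $x$ contribute to $\gamma_j$ an even integer, together with multiples of elements $c(jx)$ where $jx$ has order less than $2^l$. These lie in $\Lambda'$ by induction. Therefore
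\[\sum g(x)\,\tau_x(c(j))\in\Lambda',\]
where the sum has one term for each pair $\pm x$ of odd elements. The coefficients have odd sum, so $c(j)\in\Lambda'$ by Lemma \ref{lem:nakayama}. The same then holds for its conjugate $c(y)$.

Finally, $\beta_1$ is an integer combination of the $c(y)$, including $c(0)=2$. So $\beta_1\in\Lambda'$, which contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:proportion}
Let $n$ be even, and let $p_n$ be the proportion of connection sets in $\Z_n$ that give pretty good state transfer. If $n\ge4$ is a power of two, then $p_n\ge1-2^{1-n/4}$. If $n$ has $s$ odd divisors, then $p_n\le2^{1-s}$.
\end{cor}
\begin{proof}
Choose each inverse pair, and the element $a$, independently with probability $1/2$. If $n$ is a power of two, the elements of order at least eight form $n/4-1$ sets $\{\pm x,\pm x+a\}$. The vertices $0$ and $a$ are twins exactly when each of these sets is contained in $\C$ or disjoint from it. This has probability $2^{1-n/4}$, and Corollary \ref{cor:twins} gives the first claim.

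For the second, $H$ has $s-1$ non-trivial subgroups $K$. The conditions in Theorem \ref{thm:necessary} prescribe the parity of the number of pairs chosen from $s-1$ disjoint non-empty sets of pairs.
\end{proof}

When the elements outside $P$ are spread over different cyclic subgroups, the tiling problem can be solved completely.

\begin{thm}\label{thm:sparse}
Suppose that $\C\setminus P$ is not empty. Suppose also that any two of its elements whose $H$-components generate the same subgroup are equal or inverse. Then the $2$-circulant $X(G,\C)$ has pretty good state transfer if and only if there is an $r\ge3$ such that
\begin{enumerate}[label=(\alph*)]
\item the elements of order $2^r$ in $\C$ do not form an $a$-invariant set, and
\item no element of $\C\setminus P$ has order divisible by $2^r$.
\end{enumerate}
\end{thm}
\begin{proof}
If there is such an $r$, then the largest one satisfies the hypotheses of Theorem \ref{thm:sufficient}.

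Suppose there is none. Choose $(y,h)\in\C\setminus P$ so that the order $2^s$ of $y$ is as large as possible. For each $r>\max\{s,2\}$, the elements of order $2^r$ in $\C_0$ form an $a$-invariant set, so their contributions to $\sum_{x\in\C_0}\zeta^x$ cancel. Those of order at most four contribute an integer, and the rest lie in $\langle y\rangle$. Hence $\beta_1$ is a real element of $\Z[\zeta^y]$. Write $\beta_1=\sum_jn_j\zeta^{jy}$ with integers $n_j$.

Let $h'$ be a generator of $\langle h\rangle$. By hypothesis, $T_{j,h'}(u)$ equals $\zeta^{jy}$ if $uh'=h$, equals $\zeta^{-jy}$ if $uh'=-h$, and is zero otherwise. Since $\beta_1$ is real, the function $\sum_jn_jT_{j,h'}$ equals $\beta_1$ on $\{u:uh'=\pm h\}$ and vanishes elsewhere. These sets partition $\Z_m^*$ as $h'$ runs over the generators of $\langle h\rangle$ up to sign. So $\beta_1\in\Lambda$, and there is no pretty good state transfer.
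\end{proof}

\begin{xmpl}
Consider a connected circulant $X(\Z_n,\{\pm x,\pm y\})$ of valency four, where $n$ is not a power of two. For pretty good state transfer one generator, say $x$, must lie in $P$, and then $y$ does not. By Theorem \ref{thm:sparse}, transfer occurs if and only if the order of $x$ is at least eight and does not divide the order of $y$. Thus $X(\Z_{24},\{\pm3,\pm2\})$ has pretty good state transfer, and $X(\Z_{24},\{\pm3,\pm1\})$ does not.
\end{xmpl}

\section{Further work}

Theorem \ref{thm:main} decides every $2$-circulant, but we have reduced it to a closed form only in the cases above. Theorem \ref{thm:universal} suggests that no such form exists in general. For circulants on $2^d$ vertices there are no tiles, and Corollary \ref{cor:twins} covers everything except the graphs in which $0$ and $a$ are twins and $\C$ contains both or neither of $a$ and $b$. For these we have nothing simpler than Theorem \ref{thm:main}.

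Our arguments also depend on the group being the direct product of its $2$-part and its odd part. A non-abelian group with a cyclic Sylow-2-subgroup is in general only a semidirect product, and we have not treated this case. We end with three questions.

\begin{itemize}
\item Is there a closed form for the remaining circulants on $2^d$ vertices?
\item Is there a tiling criterion for normal Cayley graphs of all groups with a cyclic Sylow-2-subgroup?
\item For which other families of groups do almost all Cayley graphs have pretty good state transfer?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AG} A. S. \'Arnad\'ottir and C. Godsil, On state transfer in Cayley graphs for abelian groups, arXiv:2204.09802.

\bibitem{banchi} L. Banchi, G. Coutinho, C. Godsil and S. Severini, Pretty good state transfer in qubit chains: the Heisenberg Hamiltonian, \textit{J. Math. Phys.} 58 (2017), 032202.

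\bibitem{barnes} F. W. Barnes, Algebraic theory of brick packing I, \textit{Discrete Math.} 42 (1982), 7--26.

\bibitem{basic} M. Ba\v si\'c, Characterization of quantum circulant networks having perfect state transfer, \textit{Quantum Inf. Process.} 12 (2013), 345--364.

\bibitem{bgs} A. Bernasconi, C. Godsil and S. Severini, Quantum networks on cubelike graphs, \textit{Phys. Rev. A} 78 (2008), 052320.

\bibitem{vanbommel} C. M. van Bommel, A complete characterization of pretty good state transfer on paths, \textit{Quantum Inf. Comput.} 19 (2019), 601--608.

\bibitem{bose} S. Bose, Quantum communication through an unmodulated spin chain, \textit{Phys. Rev. Lett.} 91 (2003), 207901.

\bibitem{bridges} W. G. Bridges and R. A. Mena, Rational $G$-matrices with rational eigenvalues, \textit{J. Combin. Theory Ser. A} 32 (1982), 264--280.

\bibitem{christandl} M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Perfect state transfer in quantum spin networks, \textit{Phys. Rev. Lett.} 92 (2004), 187902.

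\bibitem{irrational} G. Coutinho, P. F. Baptista, C. Godsil, T. J. Spier and R. Werner, Irrational quantum walks, \textit{SIAM J. Appl. Algebra Geom.} 7 (2023), 567--584.

\bibitem{coven} E. M. Coven and A. Meyerowitz, Tiling the integers with translates of one finite set, \textit{J. Algebra} 212 (1999), 161--174.

\bibitem{godsil-state} C. Godsil, State transfer on graphs, \textit{Discrete Math.} 312 (2012), 129--147.

\bibitem{godsil-when} C. Godsil, When can perfect state transfer occur?, \textit{Electron. J. Linear Algebra} 23 (2012), 877--890.

\bibitem{gkss} C. Godsil, S. Kirkland, S. Severini and J. Smith, Number-theoretic nature of communication in quantum spin systems, \textit{Phys. Rev. Lett.} 109 (2012), 050502.

\bibitem{pal1} H. Pal, More circulant graphs exhibiting pretty good state transfer, arXiv:1705.08859.

\bibitem{pal2} H. Pal, Quantum state transfer on a class of circulant graphs, arXiv:1901.01999.

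\bibitem{PB} H. Pal and B. Bhattacharjya, Pretty good state transfer on circulant graphs, arXiv:1607.03598.

\bibitem{vinet} L. Vinet and A. Zhedanov, Almost perfect state transfer in quantum spin chains, \textit{Phys. Rev. A} 86 (2012), 052319.

\end{thebibliography}

\end{document}
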